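# The radical and the index of nilpotency of the binomial edge ideal of a pair of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Herzog, Hibi and Qureshi described the minimal primes of the binomial edge ideal $J_{G,H}$ of a pair of graphs and bounded its index of nilpotency from below. For the adjacent 2-minors of an $m\times n$ matrix their bound is about $mn/16$. We find minimal generators of $\sqrt{J_{G,H}}$ for all $G$ and $H$, and deduce that the index is always $O(mn)$. For adjacent minors we show that it lies asymptotically between $mn/12$ and $mn/6$. When $G$ is the path on three vertices we compute the index exactly for every $H$. It can depend on the characteristic.

## 1. Introduction

Let $K$ be a field, and let $G,H$ be finite simple graphs on $m$ and $n$ vertices. Put $S=K[x_{ij}: i\in V(G),\,j\in V(H)]$ and $[a,b|c,e]=x_{ac}x_{be}-x_{ae}x_{bc}$. The binomial edge ideal of the pair is
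$$J=J_{G,H}=\big([a,b|c,e] : ab\in E(G),\ ce\in E(H)\big).$$
For two paths this is the ideal $J_{m\times n}$ of adjacent 2-minors. The *index of nilpotency* $\operatorname{nilpot}(J)$ is the least $k$ with $(\sqrt J)^k\subseteq J$.

### Previous results

Hoşten and Sullivant [HSu] found the minimal primes of $J_{m\times n}$. Ene, Herzog, Hibi and Qureshi [EHHQ, Theorem 2.7] found those of $J_{G,H}$. For connected graphs, $J_{G,H}$ is radical if and only if one of the graphs is complete ([R] and [EHHQ, Theorem 1.2]). Minimal primes and radicality for related sets of minors are studied in [HH, AN, HNQS]. Primary decompositions are known for two stars and for $J_{4\times4}$ [DES], and for $J_{3\times5}$ [HSh].

Let $\rho(G)$ be the largest number of disjoint induced three-vertex paths in $G$ with no edges between them. Theorem 5.1 and Corollary 5.3 of [EHHQ] say that
$$\operatorname{nilpot}(J_{G,H})\ge\rho(G)\rho(H)+1,\qquad \operatorname{nilpot}(J_{m\times n})\ge\Big\lfloor\frac{m+1}4\Big\rfloor\Big\lfloor\frac{n+1}4\Big\rfloor+1. \tag{1}$$
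They also found by computer that $\operatorname{nilpot}(J_{3\times 3k})\ge k+1$ for $k=2,3,4$.

I know of no later improvement of (1), and of no general description of generators of the radical. The upper bound given by the effective Nullstellensatz [Je] is exponential in $mn$.

### New results

For induced paths $P=(p_1,\dots,p_d)$ in $G$ and $Q=(q_1,\dots,q_d)$ in $H$, with $d\ge2$, put
$$w_{P,Q}=\prod_{t=2}^{d-1}x_{p_tq_t},\qquad f_{P,Q}=w_{P,Q}\,[p_1,p_d|q_1,q_d].$$

**Theorem A.** *Fix an orientation of each induced path. Then the binomials $f_{P,Q}$ minimally generate $\sqrt{J_{G,H}}$. In particular, $\sqrt{J_{m\times n}}$ is minimally generated by the binomials "diagonal product minus antidiagonal product" of the contiguous square submatrices of size at least 2.*

Let $\lambda_K(H)$ be the largest $r$ such that $H$ has an induced subgraph on $3r$ vertices in which every component is either

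- a path on $3s$ vertices, for some $s\ge1$, or
- a cycle on $3s$ vertices, for some $s\ge2$ that is not a power of $\operatorname{char}K$.

Clearly $\lambda_K(H)\ge\rho(H)$. Let $\nu(G)$ be the number of vertices of $G$ that have two nonadjacent neighbours.

**Theorem B.** *For all graphs $G,H$,*
$$\rho(G)\lambda_K(H)+1\le\operatorname{nilpot}(J_{G,H})\le\nu(G)\nu(H)+1.$$
*If $G=P_3$ is the path on three vertices, then $\operatorname{nilpot}(J_{P_3,H})=\lambda_K(H)+1$.*

The upper bound is attained for all values of $\nu(G)$ and $\nu(H)$, because $\rho=\nu$ for disjoint unions of stars. For a cycle $C_{3s}$ with $s\geq 2$, the index of $J_{P_3,C_{3s}}$ is $s$ if $s$ is a power of the characteristic, and $s+1$ otherwise.

**Theorem C.** *Over every field,*
$$\Big\lfloor\frac{m+1}4\Big\rfloor\Big\lfloor\frac n3\Big\rfloor+1\le\operatorname{nilpot}(J_{m\times n})\le\Big\lfloor\frac{mn}6\Big\rfloor+1,$$
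*and $\operatorname{nilpot}(J_{3\times n})=\lfloor n/3\rfloor+1$. As $m,n\to\infty$, the ratio $\operatorname{nilpot}(J_{m\times n})/mn$ converges to a limit in $[1/12,1/6]$.*

Thus the index for adjacent minors is determined asymptotically within a factor of two. The exact value of the limit remains open.

### Conventions

A pair $(i,j)$ is a *site*. For a set $D$ of sites, $x_D=\prod_{z\in D}x_z$. The closed neighbourhood of a vertex $i$ is $N[i]$. As in [DES], we regard binomials as moves between monomials. We use two facts that also underlie [EHHQ, Section 5].

**(R1)** Let $G',H'$ be induced subgraphs of $G,H$. A polynomial in their variables lies in $J_{G,H}$ if and only if it lies in $J_{G',H'}$. To see this, set all other variables to zero.

**(R2)** The ring $S/J_{G,H}$ is the tensor product over $K$ of the corresponding rings for all pairs of connected components. So a product of nonzero elements from distinct tensor factors is nonzero.

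## 2. Two annihilation lemmas

**Lemma 2.1.** *Let $a,b\in N[i]$ and $c,e\in N[j]$. Then $J$ contains:*

(a) $x_{ij}[a,b|j,c]$ *and* $x_{ij}[i,a|c,e]$;

(b) $x_zx_{ij}[a,b|c,e]$, *for every* $z\in(\{i\}\times N[j])\cup(N[i]\times\{j\})$;

(c) $x_{ij}^2[a,a'|c,e]$, *for every* $a'\in N[a]$.

*Proof.* (a) Use the standard identity $x_{ij}[a,b|j,c]=x_{aj}[i,b|j,c]+x_{bj}[a,i|j,c]$ and its transpose.

(b) By symmetry let $z=(i,l)$ with $l\in N[j]$. By (a), consecutive monomials in the list
$$x_{il}x_{ac}x_{be},\quad x_{ic}x_{al}x_{be},\quad x_{ie}x_{al}x_{bc},\quad x_{il}x_{ae}x_{bc}$$
become congruent modulo $J$ after multiplication by $x_{ij}$.

(c) Modulo $J$,
$$x_{ij}^2x_{ac}x_{a'e}\equiv x_{ij}x_{ic}x_{aj}x_{a'e}\equiv x_{ij}x_{ic}x_{ae}x_{a'j}.$$
Subtract the same congruence with $c$ and $e$ exchanged, and apply (a). ∎

The next lemma is the source of both upper bounds.

**Lemma 2.2.** *We have $w_{P,Q}f_{P,Q}\in J$. In particular $f_{P,Q}^2\in J$.*

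*Proof.* For $k\ge0$ let $J^{(k)}$ be the ideal of adjacent minors of a matrix whose rows and columns are indexed by $-1,0,\dots,k+2$. Let $\Gamma_k$ be the graph consisting of a clique on $\{0,\dots,k+1\}$ and the two pendant edges $\{-1,0\}$ and $\{k+1,k+2\}$. Put $u_k=\prod_{t=1}^k x_{tt}^2$. We claim that
$$u_k\,J_{\Gamma_k,\Gamma_k}\subseteq J^{(k)}. \tag{2}$$

This holds for $k=0$, since $\Gamma_0$ is a path. Let $k\ge1$. In $\Gamma_{k-1}$ we have $N[k]=\{0,\dots,k+1\}$. Apply Lemma 2.1(b) and (c) to the pair $(\Gamma_{k-1},\Gamma_{k-1})$ at the site $(k,k)$. This gives
$$x_{kk}^2[a,b|c,e]\in J_{\Gamma_{k-1},\Gamma_{k-1}}$$
whenever $c,e\in\{0,\dots,k+1\}$ and either $a,b\in\{0,\dots,k+1\}$ or $\{a,b\}=\{-1,0\}$. By induction, $u_k$ multiplies these minors into $J^{(k-1)}\subseteq J^{(k)}$.

Both $u_k$ and $J^{(k)}$ are invariant under transposition, and under the reflection $t\mapsto k+1-t$ applied to both indices. Hence $u_k$ multiplies into $J^{(k)}$ every generator of $J_{\Gamma_k,\Gamma_k}$ that involves a clique edge. A generator involving two pendant edges is already an adjacent minor. This proves (2).

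By (2) and (R1), $u_k[0,k+1|0,k+1]$ lies in the ideal of adjacent minors on $\{0,\dots,k+1\}^2$. Take $k=d-2$ and identify this matrix with $P\times Q$. ∎

## 3. The radical

Let $L_d$ be the ideal generated by all $f_{P,Q}$ of degree at most $d$, with all orientations allowed. Thus $L_1=0$ and $L_2=J$. Put $L=\bigcup_d L_d$. By Lemma 2.2, $J\subseteq L\subseteq\sqrt J$.

### 3.1. Clusters

Call a sequence of vertices *connected* if each term after the first is equal or adjacent to an earlier term. A *cluster* is a monomial $\prod_{t=1}^dx_{a_tb_t}$, where $(a_t)$ and $(b_t)$ are connected sequences in $G$ and $H$. Its *margins* are the multisets $A=\{a_t\}$ and $B=\{b_t\}$.

We regard each margin as a graph on $d$ *tokens*. Two tokens are adjacent when their underlying vertices are equal or adjacent. A connected sequence is then an ordering of the tokens in which every initial segment is connected.

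**Proposition 3.1.** *Two clusters of degree $d$ with the same margins are congruent modulo $L_d$.*

*Proof.* This is clear for $d\le2$. Let $d\ge3$ and use induction.

The possible last tokens of a connected ordering of $A$ are its non-cut vertices, and likewise for $B$. By induction, the class in $S/L_{d-1}$ of a cluster with margins $A,B$ depends only on its last tokens $a,b$. Call this class $T(a,b)$.

Define a graph $A^*$ on the non-cut vertices of $A$ by joining $a\neq a'$ when $A-\{a,a'\}$ is connected. Define $B^*$ in the same way. Then
$$T(a,b)=T(a',b')\quad\text{if }aa'\in E(A^*)\text{ and }bb'\in E(B^*). \tag{3}$$
Indeed, if $u$ is a cluster with margins $A-\{a,a'\}$ and $B-\{b,b'\}$, then $ux_{ab}x_{a'b'}$ represents both classes.

*The graphs $A^*$ and $B^*$ are connected.* The leaves of a spanning tree of $A$ form a clique in $A^*$, and every non-cut vertex is a leaf of some spanning tree. Any two spanning trees are related by a sequence of exchanges $F\mapsto F+e-e'$. If $F$ has a leaf not incident with $e$, that leaf remains a leaf after the exchange. Otherwise $F+e$ is a Hamiltonian cycle of $A$, and any two consecutive vertices on it are adjacent in $A^*$. In both cases the leaves of the two trees lie in one component of $A^*$. This proves connectedness.

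*Case 1: one margin, say $A$, has a vertex of degree at least 3.* Then $A$ has a spanning tree with at least three leaves, so $A^*$ contains a triangle. Any two vertices of $A^*$ are therefore joined by walks of every sufficiently large length. Any two vertices of $B^*$ are joined by arbitrarily long walks. By (3), $T$ is constant.

*Case 2: both margins are paths or cycles, and one, say $A$, is a cycle.* Let $b$ be a non-cut vertex of $B$, let $b'$ be a neighbour of $b$, and let $a,a'$ be adjacent in $A$. There is a cluster $u$ with margins $A-\{a,a'\}$ and $B-\{b,b'\}$. The monomials $ux_{a'b'}x_{ab}$ and $ux_{ab'}x_{a'b}$ represent $T(a,b)$ and $T(a',b)$, and they are congruent modulo $J$. So $T(a,b)$ does not depend on $a$. By (3) and the connectedness of $B^*$, $T$ is constant.

*Case 3: both margins are paths.* Two tokens of the same vertex have equal closed neighbourhoods, which is impossible in a path on $d\ge3$ tokens. So the margins are induced paths $P,Q$. There are at most two classes, namely $T(p_1,q_1)=T(p_d,q_d)$ and $T(p_1,q_d)=T(p_d,q_1)$. They are represented by the two terms of $f_{P,Q}$, so they agree modulo $L_d$. ∎

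We record from Case 3 that, for $d\ge3$ and in $S/L_{d-1}$,
$$f_{P,Q}=T(p_1,q_1)-T(p_d,q_1)=T(p_d,q_d)-T(p_1,q_d). \tag{4}$$
Thus reversing a path changes $f_{P,Q}$ only by a sign modulo $L_{d-1}$, and one orientation per path suffices to generate $L$. Also, modulo $L_{d-1}$, the binomial $f_{P,Q}$ equals the diagonal product minus the antidiagonal product of $P\times Q$.

### 3.2. Proof of Theorem A

**Generation.** Say that two sites *touch* if their rows are equal or adjacent and their columns are equal or adjacent. Two sets touch if they contain touching sites. The *rectangle* of a cluster is the product of its set of rows and its set of columns. We merge rectangles as in bootstrap percolation (cf. [SS]).

Suppose the rectangle of a cluster $u$ touches a site $(a,b)$ in the rectangle of a cluster $u'$. By Proposition 3.1, $u'$ is congruent modulo $L$ to a cluster $u''$ whose sequences start with $a$ and $b$. Then $uu''$ is a cluster. So every monomial is congruent modulo $L$ to a product of clusters whose rectangles pairwise do not touch.

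Fix one cluster for each possible pair of margins. Call a product of these fixed clusters *normal* if their rectangles pairwise do not touch. The normal monomials span $S/L$. To prove $L=\sqrt J$, it suffices to show that they are linearly independent modulo $\sqrt J$.

Let $g$ be a nontrivial linear combination of distinct normal monomials. Among its terms, choose one for which the union $U$ of the rectangles is minimal under inclusion. Let $\mathcal R$ be its set of rectangles. Define a homomorphism from $S$ to a polynomial ring by
$$\varphi(x_{ij})=\begin{cases}s_{R,i}\,t_{R,j}&\text{if }(i,j)\in R\in\mathcal R,\\ 0&\text{if }(i,j)\notin U.\end{cases}$$
(Its kernel is a prime of the kind considered in [HSu, EHHQ].) If one term of a generator of $J$ survives under $\varphi$, its two sites touch and so lie in one rectangle $R$. Then all four sites of the minor lie in $R$. Hence $\varphi(J)=0$, and so $\varphi(\sqrt J)=0$.

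Consider a term of $g$ that survives. In each of its clusters, the $t$-th site lies in $U$ and touches the rectangle of the first $t-1$ sites. By induction on $t$, the rectangle of the cluster lies in a single member of $\mathcal R$. By minimality, the rectangles of this term have union $U$. They are the components of $U$ under touching, so they are exactly the members of $\mathcal R$.

The image of the term records the margins of each of its clusters. Distinct surviving terms therefore have distinct images. So $\varphi(g)\ne0$, and $g\notin\sqrt J$.

**Minimality.** Grade $S$ by row and column sums. The monomials with the multidegree of $f_{P,Q}$ correspond to permutations of $[d]=\{1,\dots,d\}$. The only other generators with multiples in this multidegree come from proper subpaths of $P$ and $Q$. A monomial multiple of such a generator is a difference of two permutations $\sigma,\sigma'$. These agree outside a proper interval $I$, and both map $I$ onto an interval $I'$.

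Call $\sigma$ *decomposable* if $\sigma([t])=[t]$ for some $1\le t<d$. Suppose this holds. If $I$ does not contain both $t$ and $t+1$, then $\sigma'([t])=[t]$. Otherwise $I$ and $I'$ have the same positive number of elements on each side of the cut, so $I'=I$. Then $\sigma'$ preserves $[\min I-1]$ and $[\max I]$, one of which is nonempty and proper. In both cases $\sigma'$ is decomposable.

So the sum of the coefficients of the decomposable permutations vanishes on all these multiples. It equals 1 on $f_{P,Q}$. Hence $f_{P,Q}$ is not redundant. The assertion about adjacent minors follows from (4). ∎

## 4. Proof of Theorem B

By Theorem A, $\operatorname{nilpot}(J)-1$ is the largest $r$ for which some product $f_1\cdots f_r$ of binomials $f_{P,Q}$ lies outside $J$. Every factor of such a product has degree at least 3.

### 4.1. The upper bound

Let $w_i$ be the squarefree monomial $w_{P,Q}$ belonging to $f_i$. By Lemma 2.2, $w_i$ does not divide $\prod_{j\ne i}w_j$. So each $w_i$ contains a variable that occurs in no other $w_j$. The row and column of this variable are interior vertices of induced paths, so each has two nonadjacent neighbours. Hence $r\le\nu(G)\nu(H)$.

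### 4.2. The case $G=P_3$

Write $a_v,h_v,b_v$ for the three variables in column $v$, with $h_v$ in the middle row. Put $\delta_{uv}=a_ub_v-a_vb_u$. The relations are $h_ua_v\equiv h_va_u$ and $h_ub_v\equiv h_vb_u$ for edges $uv$. They slide a pebble $a$ or $b$ into a neighbouring hole $h$. The exchanges used below are familiar from pebble motion on graphs [KMS].

The generators outside $J$ are $f_Q=h_c\delta_{uv}$ for the induced paths $Q=(u,c,v)$. Sliding gives
$$f_Q\in J+(h_y)\quad\text{for every }y\in Q. \tag{5}$$
Lemma 2.1(b) gives
$$h_zh_c\delta_{uv}\in J\quad\text{whenever }z,u,v\in N[c]. \tag{6}$$

Suppose $f_{Q_1}\cdots f_{Q_r}\notin J$, and let $U=\bigcup Q_i$. By (5) and (6), for $i\ne j$ the path $Q_j$ avoids the closed neighbourhood of the centre of $Q_i$. So the paths are disjoint, and their centres have degree 2 in the induced subgraph $H[U]$.

Suppose an end $v$ of $Q_i=(u,c,v)$ has two neighbours $y,y'$ in $U\setminus Q_i$. Both are ends of other paths. There are two cases.

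- They lie on different paths. Sliding and (6) give $h_yh_{y'}f_{Q_i}\equiv h_uh_{y'}h_v\delta_{cy}\equiv0$ modulo $J$.
- They lie on one path $Q_j=(y,c',y')$. Then
$$h_vh_{c'}a_yb_{y'}\equiv h_yh_{y'}a_vb_{c'}\equiv h_vh_{c'}a_{y'}b_y,$$
so $h_vf_{Q_j}\in J$.

In both cases (5) puts the whole product in $J$, a contradiction. Hence $H[U]$ has maximum degree at most 2. Each component is a path or a cycle on $3s$ vertices, divided into consecutive triples, with $s\ge2$ for a cycle.

By (R1) and (R2), it remains to decide when the product over one such component is nonzero. The monomials of its multidegree are words with $s$ copies of each of $a,h,b$, and the relations move an $h$ past a neighbouring letter. Deleting the letters $h$ identifies the classes modulo $J$ with words in $a,b$ for a path, and with cyclic words for a cycle. These classes form a basis of this graded piece of the quotient. The product becomes $\pm(ab-ba)^s$.

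For a path, the $2^s$ words are distinct, so the product is nonzero.

For a cycle, view the terms as words in the blocks $ab$ and $ba$. If an odd rotation of such a word is again such a word, then all cyclically consecutive letters differ, so the word is $(ab)^s$ or $(ba)^s$. The alternating cyclic word therefore has coefficient $1+(-1)^s$. Every other cyclic word that occurs has coefficient $\pm e$, where $e>1$ is its least period in blocks. Every divisor $e>1$ of $s$ occurs in this way. All these coefficients vanish in $K$ exactly when $s$ is a power of $\operatorname{char}K$.

This proves $\operatorname{nilpot}(J_{P_3,H})=\lambda_K(H)+1$.

### 4.3. The lower bound

Restrict $G$ to $\rho(G)$ disjoint induced three-vertex paths with no edges between them. Each one carries a nonzero product of $\lambda_K(H)$ nilpotent elements. By (R1) and (R2), the product of all these elements is nonzero. ∎

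**Corollary 4.1.** *If $G$ and $H$ are connected, not complete, and of maximum degree at most $\Delta$, then*
$$\frac{mn}{(\Delta+1)^8}\le\operatorname{nilpot}(J_{G,H})-1\le mn.$$

*Proof.* Every vertex of a connected non-complete graph lies on an induced three-vertex path. That path meets, or is joined by an edge to, a member of a family realizing $\rho(G)$. So every vertex is within distance 4 of the centre of a member, and $m\le(\Delta+1)^4\rho(G)$. The same holds for $H$. Apply Theorem B. ∎

## 5. Proof of Theorem C

The path on $m$ vertices has $\rho=\lfloor(m+1)/4\rfloor$ and $\lambda_K=\lfloor m/3\rfloor$. So Theorem B gives the lower bound and the formula for $3\times n$ matrices.

Put $\alpha(m,n)=\operatorname{nilpot}(J_{m\times n})-1$. By (R1) and (R2),
$$\alpha(m,n)\ge\Big\lfloor\frac{m+1}{m_0+1}\Big\rfloor\Big\lfloor\frac{n+1}{n_0+1}\Big\rfloor\alpha(m_0,n_0).$$
Hence $\alpha(m,n)/mn$ converges to the supremum of $\alpha(m_0,n_0)/((m_0+1)(n_0+1))$.

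It remains to prove $6\alpha(m,n)\le mn$. We show that the factors of a suitably chosen nonzero product cannot overlap much, and then count sites.

### 5.1. Changing the factors

Let $r=\alpha(m,n)$. Among the products $f_1\cdots f_r\notin J$ of binomials $f_{P,Q}$, choose one of least total degree. Put $d_i=\deg f_i\ge3$. Then
$$g_i\equiv\pm f_i\pmod{L_{d_i-1}}\ \text{ for all } i\quad\Longrightarrow\quad g_1\cdots g_r\notin J. \tag{7}$$
Indeed, $\prod g_i$ differs from $\pm\prod f_i$ by an $S$-linear combination of products of $r$ generators with smaller total degree, and those products lie in $J$.

For a path $P$, let $P^\circ$ be $P$ without its two ends. To $f_{P,Q}$ we attach:

- its *square* $P\times Q$;
- its *interior* $P^\circ\times Q^\circ$;
- its *horizontal slab* $P^\circ\times Q$ and its *vertical slab* $P\times Q^\circ$.

Write $I_i$ for the interior of $f_i$ and $X_i$ for the union of its two slabs. Thus $X_i$ is the square without its four corners. It consists of the sites of $I_i$ and their horizontal and vertical neighbours.

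A *segment* is a set of consecutive sites on a line of slope $\pm1$.

**Lemma 5.1.** *If a segment $D$ lies in one slab of $f_i$, then $f_i\in L_{d_i-1}+(x_D)$.*

*Proof.* Let $f_i=f_{P,Q}$ and $d=d_i$. By symmetry assume $\emptyset\ne D\subseteq P^\circ\times Q$. List the sites of $D$ in order along the segment. Their rows extend to a connected ordering of $P$ that ends in $p_1$, and also to one that ends in $p_d$. Their columns extend to a connected ordering of $Q$, which ends in some end $q$. The two resulting clusters are divisible by $x_D$ and represent $T(p_1,q)$ and $T(p_d,q)$. Apply (4). ∎

### 5.2. Restrictions on overlaps

**Lemma 5.2.** *The following hold for every $i$.*

(a) *If $d_i=3$, then $X_i\cap X_j=\emptyset$ for all $j\ne i$.*

(b) *Neither diagonal of $I_i$ can be covered by choosing one slab from each other factor. In particular, $I_i\not\subseteq I_j$ for $j\ne i$.*

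(c) *If $d_i=4$, then $I_i$ meets no other interior. Moreover, each diagonal of $I_i$ contains a site that lies in no $X_j$ with $j\ne i$.*

(d) *If $d_i=3$, then its square has two opposite corners that lie in no interior and in no $X_j$ with $d_j=3$.*

*Proof.* (a) Let $z\in X_i\cap X_j$. By Lemma 5.1 we may replace $f_j$ by a multiple of $x_z$. But $x_zf_i\in J$ by Lemma 2.1(b), contradicting (7).

(b) Suppose a diagonal $D$ is covered in this way. Each chosen slab meets $D$ in a segment. By Lemma 5.1 we may replace the other factors so that their product is divisible by $x_D$. By (4) we may orient $f_i$ so that its monomial $w_{P,Q}$ is $x_D$. Now Lemma 2.2 contradicts (7).

(c) Suppose $I_i$ meets $I_j$. By (a), $d_j\ge4$. After translating and reflecting coordinates, the square of $f_i$ is $\{0,1,2,3\}^2$ and $(2,2)\in I_j$. For some $c\in\{1,3\}$ the segment $\{(2,2),(1,c)\}$ lies in the vertical slab of $f_j$. So we may replace $f_j$ by a multiple of $x_{22}x_{1c}$. We may also replace $f_i$ by
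$$\begin{aligned}g&=x_{11}x_{22}[0,3|0,3]-x_{33}\cdot x_{11}[0,2|0,2]\\&=x_{02}x_{20}x_{11}x_{33}-x_{03}x_{30}x_{11}x_{22}.\end{aligned}$$
Modulo $J$ we have
$$x_{03}x_{30}x_{11}x_{22}\equiv x_{03}x_{30}x_{12}x_{21}\equiv x_{02}x_{20}x_{13}x_{31},$$
so $g\equiv x_{02}x_{20}[1,3|1,3]$. Since $x_{1c}x_{02}\equiv x_{0c}x_{12}$, Lemma 2.1(b) gives
$$x_{22}x_{1c}\,g\equiv x_{0c}x_{20}\cdot x_{12}x_{22}[1,3|1,3]\equiv0.$$
This contradicts (7).

Now suppose that both sites of a diagonal of $I_i$ lie in $\bigcup_{j\ne i}X_j$. By (b), one lies in the horizontal slab and the other in the vertical slab of a single factor $f_j$. The site with the row of the first and the column of the second then lies in $I_i\cap I_j$, which we have just excluded.

(d) If a corner lay in $I_j$, a site of $X_i$ next to it would lie in $X_j$, contrary to (a). Each term of $f_i$ contains the variables of one pair of opposite corners. Suppose both pairs meet sets $X_j$ with $d_j=3$. Then, by Lemma 2.1(b), each term of $f_i$ multiplies some other factor into $J$. So the whole product lies in $J$, a contradiction. ∎

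### 5.3. Counting sites

Call a site *free* if it lies in no interior and in no $X_j$ with $d_j=3$. Factors of degree 3 and 4 *claim* some free sites, as follows.

- A factor of degree 3 claims the two corners given by Lemma 5.2(d).
- For a factor of degree 4, choose on each diagonal of $I_i$ a site given by Lemma 5.2(c). Each of these two sites has two horizontal or vertical neighbours outside $I_i$. The factor claims these four distinct sites. They are free by Lemma 5.2(a) and (c).

**Lemma 5.3.** *Every site is claimed by at most two factors.*

*Proof.* Suppose $f_i$ claims $y$. Then $I_i$ contains a diagonal neighbour $e_i$ of $y$ with the following property: the other two sites of the $2\times2$ block spanned by $y$ and $e_i$ lie in $X_i$, and at least one of them lies in no other $X_j$. In degree 3, take $e_i$ to be the centre. In degree 4, let $z$ be the chosen site next to $y$, and take the neighbour of $z$ in $I_i$ in the direction perpendicular to $y-z$.

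Distinct claimants have distinct $e_i$, by Lemma 5.2(a) and (c). Three claimants would give three of the four $2\times2$ blocks containing $y$. The middle one of these shares one of its two other sites with each of the remaining blocks. This contradicts the property above. ∎

Give each of the $mn$ sites one unit of weight, and distribute it by these rules.

1. A site of $X_i$ with $d_i=3$ gives its unit to $f_i$.
2. A site lying in interiors of factors of degree at least 4 divides its unit equally among those factors.
3. A free site gives $1/2$ to each factor that claims it.

By Lemmas 5.2(a) and 5.3, no site gives away more than one unit. It suffices to show that every factor receives at least 6.

A factor of degree 3 receives $5+2\cdot\frac12=6$. A factor of degree 4 receives $4+4\cdot\frac12=6$.

Let $d_i\ge5$, so that $I_i$ is a $k\times k$ square with $k\ge3$. Let $E$ be the set of sites of $I_i$ that lie in no other interior. If $|E|\ge6$ we are done, so assume $|E|\le5$.

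Apply Lemma 5.2(b) with all slabs horizontal. It gives, on each diagonal of $I_i$, a site that lies in no other interior and whose horizontal neighbours lie in no other interior. The same holds with "vertical" in place of "horizontal".

*We claim that $E$ contains three consecutive sites of a row.* This is clear unless both sites from the horizontal statement are corners of $I_i$. In that case they lie on a common side, and there are three possibilities.

- $k=3$ and the corners lie in one row. Then this row is contained in $E$.
- $k=3$ and the corners lie in one column. Then $E$ contains the top and bottom sites of two columns of $I_i$. It also contains their middle sites, because any other interior meeting $I_i$ has side at least 2, by Lemma 5.2(a). So $|E|\ge6$, a contradiction.
- $k\ge4$. Then $E$ has at least four sites in the union of the top and bottom rows of $I_i$. The vertical statement gives two more outside these rows. Indeed, if one of its sites is not a corner, take that site and a suitable vertical neighbour. If both are corners, take their vertical neighbours in $I_i$. Again $|E|\ge6$, a contradiction.

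This proves the claim. By symmetry, $E$ also contains three consecutive sites of a column. Since $|E|\le5$, the two triples meet in a site $o$, and $E$ is the union of a row and a column of a $3\times3$ block inside $I_i$.

The other four sites of this block have the form $y=o+(s,t)$ with $s,t\ne0$. Any other interior containing $y$ avoids $o+(s,0)$ and $o+(0,t)$. Its corner nearest to $o$ therefore has at most $|st|$ possible positions. Two interiors with the same such corner would be nested, which Lemma 5.2(b) excludes. Hence $y$ gives at least $1/(1+|st|)$ to $f_i$.

The two values of $|s|$ are $1,1$ or $1,2$, and likewise for $|t|$. So $f_i$ receives at least
$$5+\frac12+\frac13+\frac13+\frac15>6.$$

Every factor receives at least 6, so $6r\le mn$. This completes the proof of Theorem C. ∎
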